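# The Price of Fair Hierarchical Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

A hierarchical clustering is fair if each of its clusters represents the protected groups in the right proportions. For Dasgupta's cost, known algorithms lose a factor of roughly $n^{5/6}$ when the proportions must be exact. They lose $O(\log^2 n)$ over a given unconstrained tree when the proportions may be approximate.

In this paper we determine the true loss in both settings. For two groups of equal size, exact fairness raises the optimal cost by a factor of $\Theta(\sqrt n)$ in the worst case. Fairness up to any fixed relative error raises it by $\Theta(\log\log n)$. The upper bounds come from efficient algorithms that also handle many groups of unequal sizes.

## 1 Introduction

Clustering is often used to organize data about people, and one may then require that no cluster over- or under-represents a protected group. In a hierarchical clustering this requirement applies at all granularities at once. It can pull similar points apart high in the tree, which is what Dasgupta's cost [7] penalizes.

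Ahmadian et al. [1] introduced the problem and studied three objectives. They obtained constant factors for revenue and value. For cost they obtained an $O(n^{5/6}\log^{5/4}n)$-approximation, for two equally represented colors. They asked for better upper and lower bounds on fair cost, and for extensions to other fairness constraints. Knittel et al. [10, 11] later allowed the proportions to be approximate, and reached a loss of $O(\log^2 n)$ over a given unconstrained tree. All of these guarantees compare with the unconstrained optimum.

**Our contributions.** We improve both guarantees and prove matching lower bounds. The table states the results for two colors of equal size. Here $\beta$ is the approximation ratio of an unconstrained algorithm, and one can take $\beta=O(\sqrt{\log n})$.

| Fairness | Previous ratio | Our ratio | Lower bound |
|---|---|---|---|
| exact | $O(n^{5/6}\log^{5/4}n)$ [1] | $O(\sqrt{\beta n})$ | $\Omega(\sqrt n)$ |
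| fixed relative error | $O(\beta\log^2 n)$ [11] | $O(\beta\log\log n)$ | $\Omega(\log\log n)$ |
| relative error $\epsilon$ | | $O(\beta\epsilon^{-1}\log n)$ | $\Omega(\min\{1/\epsilon,\sqrt n\})$ |

The algorithms work for any number of colors and any proportions. The lower bounds are unconditional: they exhibit instances where every fair tree is more expensive than the unconstrained optimum by the stated factor. The $\Omega(\log\log n)$ bound holds for infinitely many $n$, even if we only ask that no color exceed 99% of a cluster.

**Related work.** Without fairness, cost has an $O(\sqrt{\log n})$-approximation [4, 6]. Our notion of fairness and the concept of a fairlet come from Chierichetti et al. [5]. Maity and Das [12] study individual fairness in hierarchies, which is a different constraint.

The closest works are [1, 10, 11], and we use ideas from them. Cutting an unfair tree into small clusters and repairing these by moving a few points is the approach of [1]. We apply it top-down and combine it with the rounding argument of Beck and Fiala [3]. Balancing a tree and then *folding* its subtrees onto one another is the approach of [10, 11]. Our versions of both steps are new. The balancing step uses random shifts, in the spirit of probabilistic tree embeddings [2].

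Our $\log\log n$ lower bound uses weights like those of Dyson's hierarchical model [8]. It is related in spirit to results on digits in two bases [13, 14] and on Lipschitz equivalence of Cantor sets [9], although it uses none of these results.

## 2 Formulation

### 2.1 The cost objective

An instance consists of a set $V$ of $n\ge4$ points and a symmetric similarity $s\ge0$ that is not identically zero. We write $s(S)$ for the total similarity of the unordered pairs in $S$, and $\partial S$ for the total similarity between $S$ and $V\setminus S$. Logarithms are in base 2 unless indicated.

A *hierarchical clustering* is a rooted tree $T$ with leaf set $V$. We identify each node with its *cluster*, the set of leaves below it. Let $\ell_T(u,v)$ be the size of the smallest cluster containing both $u$ and $v$.

**Definition 1 (Cost [7]).** $\mathrm{cost}(T)=\sum_{\{u,v\}\subseteq V}s(u,v)\,\ell_T(u,v)$.

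Let $\mathrm{OPT}$ be the minimum cost over all trees. Since $\ell_T\ge2$, we have $\mathrm{OPT}\ge2s(V)$.

### 2.2 Notions of fairness

The points are partitioned into nonempty color classes $V_1,\dots,V_c$, with $c\ge2$. Let $\rho_i=|V_i|/n$ and $\rho=\min_i\rho_i$.

**Definition 2 ($\epsilon$-fairness).** For $\epsilon\in[0,1]$, a set $C$ is *$\epsilon$-fair* if
$$(1-\epsilon)\rho_i|C|\le|C\cap V_i|\le(1+\epsilon)\rho_i|C|\qquad\text{for every color } i.$$
A tree is $\epsilon$-fair if all its non-singleton clusters are. The case $\epsilon=0$ is *exact fairness*.

An $\epsilon$-fair tree satisfies the bounded representation constraint of [1] for every cap $\alpha\ge(1+\epsilon)\max_i\rho_i$. For two colors of equal size, the two notions coincide when $\alpha=(1+\epsilon)/2$. The definition in [10, 11] also requires that a node with a leaf child have only leaf children. Our algorithms meet this requirement, and our lower bounds do not assume it.

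Let $g=\gcd(|V_1|,\dots,|V_c|)$. A nonempty set is exactly fair if and only if, for some integer $t\ge1$, it has $t|V_i|/g$ points of each color $i$. The minimal such sets, the *fairlets*, have size $m_f=n/g$.

**Definition 3 (Price of fairness).** For even $n$, let $\Pi(n,\epsilon)$ be the supremum, over instances with $n/2$ red and $n/2$ blue points, of the minimum cost of an $\epsilon$-fair tree divided by $\mathrm{OPT}$.

Proofs omitted from the body are in the Appendix.

## 3 Block decomposition

For a tree $T$ and a real $K\ge1$, let $\mathcal P_T(K)$ be the partition of $V$ into the maximal clusters of size at most $K$. These partitions become coarser as $K$ grows. For distinct points $u$ and $v$,
$$u,v\text{ lie in the same part of }\mathcal P_T(K)\iff \ell_T(u,v)\le K. \tag{1}$$

The *$K$-blocks* of a set $S$ are its nonempty intersections with the parts of $\mathcal P_T(K)$. A split of $S$ that keeps these blocks whole separates only pairs that already pay more than $K$ in $T$. Such a split can divide all colors almost proportionally, by the following form of the Beck–Fiala theorem [3].

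**Lemma 4.** *Let $S$ be partitioned into blocks of size at most $K$, and let $\lambda\in[0,1]$. In polynomial time we can find a union $A$ of blocks such that $\big||A\cap V_i|-\lambda|S\cap V_i|\big|\le K$ for every color $i$.*

## 4 Optimizing cost with exact fairness

This section considers $\epsilon=0$.

**Theorem 5.** *Given any tree $T$, a deterministic polynomial time algorithm finds an exactly fair tree $T'$ with*
$$\mathrm{cost}(T')\le39\sqrt{\frac{n\cdot\mathrm{cost}(T)\cdot s(V)}{\rho}}+m_f\,s(V).$$

Let $\mu=\mathrm{cost}(T)/s(V)$. The tree is built by calling Algorithm 1 on $V$. The *degree* of $v$ in $S$ is the total similarity between $v$ and the other points of $S$.

> **Algorithm 1.** $\mathrm{Split}(S)$, for an exactly fair set $S$ of size $N=tm_f$.
>
> 1. If $t=1$, make the points of $S$ its children and stop.
> 2. Set $\lambda=\lfloor t/2\rfloor/t$ and $K=\sqrt{\mu\rho N}$. Apply Lemma 4 to the $K$-blocks of $S$ to obtain $A$.
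> 3. For each color $i$, the targets of $A$ and $S\setminus A$ are $\lambda\rho_iN$ and $(1-\lambda)\rho_iN$ points. One side exceeds its target by an integer $e_i\in[0,K]$. Move its $e_i$ points of color $i$ with smallest degree in $S$ to the other side.
> 4. Make the two sides the children of $S$, and call $\mathrm{Split}$ on each.

Using $s(V)\le\mathrm{OPT}/2$ in Theorem 5, we have the following.

**Corollary 6.** *A $\beta$-approximation for cost yields an exactly fair tree of cost at most $(28\sqrt{\beta n/\rho}+m_f/2)\,\mathrm{OPT}$. For two colors of equal size, this gives a polynomial time $O(\sqrt n\log^{1/4}n)$-approximation.*

The term $m_f/2$ is necessary, as an instance with a single similar pair shows.

## 5 Optimizing cost with approximate fairness

We now allow a relative error $\epsilon\in(0,1]$.

**Theorem 7.** *Given any tree $T$, a randomized algorithm using $O(n\log n+cn)$ arithmetic operations outputs a tree $T'$ that is always $\epsilon$-fair. For all distinct $u$ and $v$,*
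$$\mathbb E\,\ell_{T'}(u,v)\le O\!\left(\frac{\log(2c)}{\rho\epsilon^2}\,\log\log n\right)\ell_T(u,v).$$

The algorithm never reads the similarities. Multiplying by $s(u,v)$ and summing gives the same bound for cost. By Markov's inequality, the cheapest of $O(\log n)$ runs is within twice this bound with high probability.

**Corollary 8.** *For constant $\rho$ and $\epsilon$, there is a randomized polynomial time $O(\sqrt{\log n}\,\log\log n)$-approximation for $\epsilon$-fair hierarchical clustering under the cost objective.*

We prove Theorem 7 in two steps: (i) replace $T$ by a tree in which nodes of equal depth have comparable sizes, and (ii) merge nodes of equal depth into fair clusters. If $n<16$ we simply attach all points to the root, so assume $n\ge16$.

**Balancing.** Let $b_d=n/2^d$, and let $h\ge1$ be the integer with $8\le b_h<16$.

**Definition 9 (Regular tree).** A *regular tree* is a complete binary tree of depth $h$ whose nodes are subsets of $V$, such that:

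- the root is $V$, and each internal node is the disjoint union of its two children;
- each node at depth $d$ has size between $b_d/2$ and $3b_d/2$.

We write $d(u,v)$ for the largest depth at which $u$ and $v$ share a node.

**Lemma 10.** *Given $T$, with $O(n\log n)$ operations we can sample a regular tree such that $\mathbb E\,b_{d(u,v)}\le(12+4\log h)\,\ell_T(u,v)$ for all distinct $u,v$.*

**Folding.** Fix a regular tree. For a node $A$ at depth $d$ and a color $i$, define the normalized surplus
$$x_i(A)=\frac{|A\cap V_i|-\rho_i|A|}{\rho_i\,b_d}.$$
A *bundle* $B$ is a set of nodes of the same depth. Let $C(B)$ be the union of its nodes, and let $y(B)\in\mathbb R^c$ be the average of $x(A)$ over $A\in B$.

Let $L$ be the smallest power of two that is at least $15000\ln(8c)/(\rho\epsilon^2)$, and set
$$\tau_j=\frac\epsilon2\left(1-(3/4)^j\right),\qquad j=0,1,2,\dots$$
If $L>2^h$, we attach all points to the root. Otherwise we call Algorithm 2 with $j=0$ on the bundle of all $L$ nodes at depth $\log L$.

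> **Algorithm 2.** $\mathrm{Fold}(B,j)$, for a bundle $B$ of $L2^j$ nodes. We call $j$ the *phase*.
>
> 1. If $B$ has depth $h$, make the points of $C(B)$ its children and stop.
> 2. Propose two bundles $B'$ and $B''$. For each $A\in B$, an independent fair coin decides which child of $A$ goes to $B'$. The other child goes to $B''$.
> 3. If $\|y(B')\|_\infty\le\tau_{j+1}$ and $\|y(B'')\|_\infty\le\tau_{j+1}$, *accept*. Make $C(B')$ and $C(B'')$ the children of $C(B)$, and call $\mathrm{Fold}(B',j)$ and $\mathrm{Fold}(B'',j)$.
> 4. Otherwise *reject*, and call $\mathrm{Fold}(B'\cup B'',j+1)$.

Seen from a fixed point, the other nodes of its bundle follow independent random paths down the tree. Along each path the surplus is a bounded martingale. Hence the total error is concentrated, regardless of the number of levels. A rejection doubles the number of paths, and it is rare enough to cost only a constant factor.

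**Lemma 11.** *The resulting tree $T'$ is always $\epsilon$-fair, is computed with $O(cn)$ operations, and satisfies $\mathbb E\,\ell_{T'}(u,v)\le3L\,b_{d(u,v)}$ for all distinct $u,v$.*

Since $h\le\log n$, Lemmas 10 and 11 prove Theorem 7. For small $\epsilon$, a direct use of Lemma 4 does better.

**Theorem 12.** *Given any tree $T$, a deterministic polynomial time algorithm finds an $\epsilon$-fair tree $T'$ with $\ell_{T'}(u,v)\le\frac{8\log n}{\rho\epsilon}\,\ell_T(u,v)$ for all distinct $u,v$.*

## 6 Lower bounds

This section considers two colors of equal size. We read $1/0$ as $\infty$.

**Theorem 13.** *For all even $n$ and all $\epsilon\in[0,1]$, we have $\Pi(n,\epsilon)\ge\frac1{192}\left\lfloor\min\{1/\epsilon,\sqrt n/2\}\right\rfloor$.*

The instance contains a red clique. The blue points needed to balance it are spread over many components, and they are expensive to detach.

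**Theorem 14.** *There is an absolute constant $\delta>0$ such that, for every fixed $\epsilon<1$, we have $\Pi(n,\epsilon)\ge\delta\log\log n$ for infinitely many $n$.*

Here the red points form a binary hierarchy and the blue points form a ternary one. A cluster has small boundary only if its red count has a simple binary expansion and its blue count has a simple ternary expansion. On a typical root-to-leaf path, the ratio of these counts is almost constant for long stretches. Since $\log_3 2$ is irrational, both expansions can be simple at only a few scales of each stretch.

Combining these bounds with Sections 4 and 5, applied to an optimal tree $T$, gives the following.

**Corollary 15.**

1. *For $\epsilon\le n^{-1/2}$, we have $\Pi(n,\epsilon)=\Theta(\sqrt n)$.*
2. *For fixed $\epsilon\in(0,1)$, we have $\Pi(n,\epsilon)=O(\log\log n)$, and this order is attained for infinitely many $n$.*
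3. *For all $\epsilon$, the price lies between $\Omega(\min\{1/\epsilon,\sqrt n\})$ and $O(\min\{\epsilon^{-1}\log n,\sqrt n\})$.*

## 7 Conclusions

Under the cost objective, exact fairness has a polynomial price, while any fixed slack reduces the price to a doubly logarithmic one. Both bounds are tight. We have not optimized constants, and we have not addressed revenue or value.

Two questions remain. Is $\min\{\sqrt n,\ 1/\epsilon+\log\log n\}$ the right order of the price for all $\epsilon$? Our lower bounds concern the unconstrained optimum, so can the best exactly fair tree itself be approximated within a polylogarithmic factor?

# Appendix

## A Proofs for block decomposition and exact fairness

**Proof of Lemma 4.** Give each block $P$ a variable $z_P$, initially $\lambda$. Call $P$ *floating* if $0<z_P<1$. Call a color *heavy* if the floating blocks contain more than $K$ points of that color.

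If there are $F\ge1$ floating blocks, they contain at most $KF$ points, so fewer than $F$ colors are heavy. Hence some nonzero direction on the floating variables preserves $\sum_Pz_P|P\cap V_i|$ for every heavy color $i$. Move in this direction until another variable reaches 0 or 1, and repeat. At the end, let $A$ be the union of the blocks with $z_P=1$.

The sum for color $i$ is unchanged while $i$ is heavy. Afterwards, only blocks containing at most $K$ points of color $i$ in total can change, and each variable has net change at most 1. So the sum changes by at most $K$. ∎

**Proof of Theorem 5.** Consider a call on $S$ with $t\ge2$. We have $K\ge1$, because $\mu\ge2$ and $S$ contains every color. The targets in Step 3 are $\lfloor t/2\rfloor|V_i|/g$ and $\lceil t/2\rceil|V_i|/g$, so both children are exactly fair. As $\lambda\in[1/3,1/2]$, each child has size at most $2N/3$.

The side that gives up points of color $i$ has at least $\rho N/3$ of them, and it gives up at most $K$, those of smallest degree. So the moved points carry at most a $3K/(\rho N)$ fraction of the total degree of color $i$ in $S$. Summing over colors, the moved points have total degree at most $6K\,s(S)/(\rho N)$.

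Let $w(S)=\sum_{\{u,v\}\subseteq S}s(u,v)\ell_T(u,v)$. A pair separated at $S$ either has a moved endpoint or lies in two different $K$-blocks. By (1), pairs of the second kind have total similarity at most $w(S)/K$. Each separated pair pays $N$ in $T'$, so the split costs at most
$$\frac{N\,w(S)}{K}+\frac{6K\,s(S)}{\rho}=\sqrt{\frac N\rho}\left(\frac{w(S)}{\sqrt\mu}+6\sqrt\mu\,s(S)\right).$$

The clusters at depth $d$ are disjoint and have size at most $(2/3)^dn$. By the choice of $\mu$, their splits together cost at most
$$7\,(2/3)^{d/2}\sqrt{n\cdot\mathrm{cost}(T)\cdot s(V)/\rho}.$$
Now $7\sum_{d\ge0}(2/3)^{d/2}<39$. Finally, the pairs inside fairlets cost at most $m_fs(V)$. ∎

## B Proofs for approximate fairness

### B.1 Proof of Lemma 10

Order $V$ by a depth-first traversal of $T$, so that every cluster of $T$ is consecutive. Let $K_d=\max\{1,\,b_d/(8h)\}$.

We split a node $S$ at depth $d<h$ as follows. Lay out its points, in order, as unit arcs on a circle of circumference $|S|$. Each $K_d$-block of $S$ is then an arc. Choose a uniformly random half of the circle. The first child is the union of the blocks whose midpoints lie in this half, and the second child is the rest. Each depth takes $O(n)$ operations.

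*Sizes.* Each endpoint of the half circle causes a rounding error of at most $K_d/2$. So each child has size within $K_d$ of $|S|/2$. From parent to child, the ratio of actual size to nominal size $b_d$ therefore changes by at most
$$\frac{K_d}{b_{d+1}}\le\frac1{4h}+\frac1{b_{d+1}}.$$
The ratio is 1 at the root. The changes sum to at most $1/4+2/b_h\le1/2$, so the tree is regular.

*Separation.* Fix distinct $u,v$, let $\ell=\ell_T(u,v)$, and suppose both lie in a node $S$ at depth $d<h$. If $b_d\ge8h\ell$, then by (1) they share a block and are not separated.

In any case, their blocks can differ only if both blocks lie inside the smallest cluster of $T$ containing $u$ and $v$. That cluster occupies an arc of length at most $\ell$. Separation requires an endpoint of the half circle to fall in this arc, which has probability at most $2\ell/|S|\le4\ell/b_d$.

Outcomes with $b_{d(u,v)}\le8\ell$ contribute at most $8\ell$ to the expectation. They include the case $d(u,v)=h$, since $b_h<16\le8\ell$. There are at most $1+\log h$ depths with $8\ell<b_d<8h\ell$, and each contributes at most $4\ell$. The total is at most $(12+4\log h)\ell$. ∎

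### B.2 Proof of Lemma 11

If $L>2^h$, then $n\le Lb_h\le Lb_{d(u,v)}$ and the claim is immediate. Assume $L\le2^h$.

Let $R=3/(2\rho)$. The definition of $x_i$ and regularity give
$$x_i(A)=\tfrac12\big(x_i(A')+x_i(A'')\big)\qquad\text{and}\qquad0\le x_i(A)+\tfrac32\le R, \tag{2}$$
where the first identity holds for every internal node $A$ with children $A',A''$.

Every recursive call increases the depth by one. At each depth from $\log L$ to $h$, the bundles on which Fold is called partition the nodes of that depth. The work is $O(c)$ per node, after counting colors.

*Fairness.* The initial bundle has $y=0$. By (2), a rejection leaves $y$ unchanged. By induction, a bundle has $\|y\|_\infty\le\tau_j$ when it enters phase $j$, and $\|y\|_\infty\le\tau_{j+1}<\epsilon/2$ throughout that phase.

If $B$ has $m$ nodes at depth $d$ and $C=C(B)$, then $|C|\ge mb_d/2$. Hence
$$\big||C\cap V_i|-\rho_i|C|\big|=\rho_i\,m\,b_d\,|y_i(B)|\le\epsilon\rho_i|C|.$$
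So every cluster is $\epsilon$-fair.

*Rejections are rare.* Fix a point $u$, and let $J$ be the last phase reached by a bundle containing $u$. We claim that
$$\Pr[J\ge j+1\mid J\ge j]\le1/4. \tag{3}$$

Condition on the history until the bundle containing $u$ enters phase $j$. Call this bundle $B_0$, and put
$$m=L2^j,\qquad\gamma=\tau_{j+1}-\tau_j=\frac\epsilon8\left(\frac34\right)^j.$$
Then $\gamma^2m\ge\epsilon^2L/64$ and $\gamma m\ge\epsilon L/8\ge6R$.

Consider the process in which all later proposals are accepted. It agrees with the real process until the first rejection. Let $B_0,B_1,\dots,B_r$ be its bundles containing $u$, down to depth $h$.

Each $A\in B_0$ has exactly one descendant $A_t$ in $B_t$. The node containing $u$ follows the path to $u$. For every other node, the next child is determined by whether its coin agrees with the coin of the node containing $u$. These other nodes therefore follow independent, uniformly random downward paths. By (2),
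$$M_i(t)=\sum_{A\in B_0,\ u\notin A}\big(x_i(A_t)-x_i(A)\big)$$
is a martingale. It differs from $m\,(y_i(B_t)-y_i(B_0))$ by at most $R\le\gamma m/6$.

The final value $M_i(r)$ is a sum of independent centered variables, each at most $R$ in absolute value. By (2), its variance is at most
$$\sum_{A\in B_0,\ u\notin A}\mathbb E\big(x_i(A_r)+\tfrac32\big)^2\le R\sum_{A\in B_0}\big(x_i(A)+\tfrac32\big)\le2Rm=:\sigma^2.$$

Bernstein's moment bound states that $\mathbb E\,e^{\pm\lambda M_i(r)}\le\exp\!\big(\frac{\lambda^2\sigma^2}{2(1-\lambda R/3)}\big)$ for $0<\lambda<3/R$. Apply Doob's maximal inequality to the submartingales $e^{\pm\lambda M_i(t)}$, with $a=\gamma m/6$ and $\lambda=a/(\sigma^2+Ra/3)$. This gives
$$\Pr\Big[\max_t|M_i(t)|\ge a\Big]\le2\exp\!\left(-\frac{a^2}{2\sigma^2+2Ra/3}\right)\le2\exp\!\left(-\frac{\gamma^2m}{150R}\right)\le2\exp\!\left(-\frac{\rho\epsilon^2L}{14400}\right)\le\frac1{4c}.$$

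So with probability at least $3/4$, we have $\|y(B_t)-y(B_0)\|_\infty\le\gamma/3$ for all $t$. The sibling of $B_t$ has vector $2y(B_{t-1})-y(B_t)$, which is then within $\gamma$ of $y(B_0)$. Since $\|y(B_0)\|_\infty\le\tau_j$, every proposal along the path passes the test in Step 3. This proves (3), and hence
$$\mathbb E\,2^J\le\sum_{j\ge0}2^j4^{-j}=2.$$

*Cluster sizes.* Let $d=d(u,v)$. If $d<\log L$, then $\ell_{T'}(u,v)\le n\le Lb_d$. Otherwise $u$ and $v$ share a bundle at depth $d$, and this bundle has at most $L2^J$ nodes. Thus $\ell_{T'}(u,v)\le\frac32L2^Jb_d$, which has expectation at most $3Lb_d$. ∎

### B.3 Proof of Theorem 12

Let $b_d=n/2^d$ and $K_d=\epsilon\rho b_d/(6\log n)$. Start from $V$. At depth $d$, if $K_d\ge1$, split each cluster by applying Lemma 4 to its $K_d$-blocks with $\lambda=1/2$. If $K_d<1$, make the points of each cluster its children.

Splits occur only when $b_d\ge6$, so at fewer than $\log n$ depths. From parent to child, the ratio $|S\cap V_i|/(\rho_ib_d)$ changes by at most $2K_d/(\rho b_d)=\epsilon/(3\log n)$. It therefore stays within $1\pm\epsilon/3$ for every color, and so does $|S|/b_d$. Every cluster is $\epsilon$-fair, because
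$$1-\epsilon\le\frac{1-\epsilon/3}{1+\epsilon/3}\qquad\text{and}\qquad\frac{1+\epsilon/3}{1-\epsilon/3}\le1+\epsilon.$$

Suppose the smallest cluster of $T'$ containing $u$ and $v$ has depth $d$. Then either $K_d<1$, or the two points lie in different $K_d$-blocks. In both cases $\ell_T(u,v)>K_d$. Hence
$$\ell_{T'}(u,v)\le\frac43b_d\le\frac{8\log n}{\rho\epsilon}\,\ell_T(u,v).\qquad∎$$

## C Proof of Theorem 13

Let $t=\lfloor\min\{1/\epsilon,\sqrt n/2\}\rfloor$. Since $\Pi\ge1$, we may assume $t\ge3$. Let $k=\lfloor n/(2t+2)\rfloor$. As $n\ge4t^2$, we have $k\ge t$.

A *couple* is a red point and a blue point with similarity 1. The instance has three kinds of components, and all unlisted similarities are zero.

- The *core* has $k$ red points, with pairwise similarity $t/k^2$.
- Each of $k$ *stars* has a blue center and $t$ couples. The center has similarity $1/t$ to the red point of each of these couples.
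- The remaining points form at most $t$ further couples.

Half of the points have each color. The tree whose clusters are the core, the stars and the couples shows that
$$\mathrm{OPT}\le kt/2+2(kt+t)+k(2t+1)\le6kt.$$

Let $T'$ be $\epsilon$-fair, and let $K=kt/8\ge1$. We show that $\mathcal P_{T'}(K)$ separates pairs of total similarity at least $t/4$.

If no part contains more than half of the core, then at least $k^2/4$ core pairs are separated. Their total similarity is at least $t/4$.

Otherwise some part $X$ contains more than $k/2$ core points. It is not a singleton, so it is $\epsilon$-fair. Its red count thus exceeds its blue count by at most $\epsilon|X|\le K/t=k/8$. Outside the core, $X$ must then have at least $3k/8$ more blue than red points. This excess is at most the number of couples split by $X$ plus the number of centers in $X$.

Each split couple contributes 1 to $\partial X$. If a star has its center in $X$ and $x$ points in $X$, then the edges at its center contribute at least $1-x/t$ to $\partial X$. Therefore
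$$3k/8\le\partial X+|X|/t\le\partial X+k/8,$$
and $\partial X\ge k/4\ge t/4$.

In both cases (1) gives $\mathrm{cost}(T')\ge Kt/4=kt^2/32\ge(t/192)\,\mathrm{OPT}$. ∎

## D Proof of Theorem 14

Fix $\epsilon<1$ and let $\theta=\log_32$. Since $\theta$ is irrational, Dirichlet's theorem gives infinitely many reduced fractions $p/q$ with $|\theta-p/q|<1/q^2$. Take one with $q$ sufficiently large in terms of $\epsilon$.

For $0\le t<q$, the numbers $t\theta$ are within $1/q$ of the numbers $tp/q$. Modulo 1, the latter run through all multiples of $1/q$. Hence, for any $q$ consecutive integers $j$,
$$\text{an arc of length }\lambda\text{ in }\mathbb R/\mathbb Z\text{ contains }j\theta\text{ for at most }\lambda q+3\text{ of them.} \tag{4}$$

### D.1 The instance

Let $h=q^4+q+1$. Take $6^h$ red and $6^h$ blue points, so that $n=2\cdot6^h$, and order each color. For each level $i=1,\dots,h$, divide the red points into consecutive *cells* of size $2^i$ and the blue points into consecutive cells of size $3^i$. Define
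$$s(u,v)=\sum_{\text{cells }P\,\ni\,u,v}|P|^{-2}.$$

The cells are the clusters of a hierarchy. In that hierarchy, the terms belonging to $P$ cost at most $\binom{|P|}2|P|^{-2}|P|\le|P|/2$. Thus
$$\mathrm{OPT}\le nh/2\le nq^4. \tag{5}$$

For an integer $a\ge0$, let $\mathrm{ch}_m(a)$ be the number of positions $t\ge0$ at which digits $t$ and $t+1$ of $a$ in base $m$ differ. Leading zeros count as digits, so $\mathrm{ch}_m(a)\ge1$ whenever $a\ge1$.

**Lemma 16.** *If $X$ has $a$ red and $b$ blue points and $|X|\le2^{h-2}$, then $\partial X\ge\big(\mathrm{ch}_2(a)+\mathrm{ch}_3(b)\big)/18$.*

*Proof.* Let $x_P=|P\cap X|/|P|$. Then $\partial X=\sum_Px_P(1-x_P)$.

Suppose digits $t$ and $t+1$ of $b$ differ in base 3. Then $3^t\le b\le2^{h-2}$, so level $t+2$ exists. The first two digits of the fractional part of $b/3^{t+2}$ differ, so this number is at distance at least $1/9$ from the integers.

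The values $x_P$ of the blue cells at level $t+2$ sum to $b/3^{t+2}$. Rounding each of them to 0 or 1 shows that, over these cells,
$$\tfrac19\le\sum_P\min\{x_P,1-x_P\}\le2\sum_Px_P(1-x_P).$$
So these cells contribute at least $1/18$ to $\partial X$. The same argument applies to $a$ and the red cells, with $1/4$ in place of $1/9$. Distinct digit changes use disjoint families of cells. ∎

### D.2 Cheap scales

Fix an $\epsilon$-fair tree $T'$. The *scales* are the $q^4$ integers $j$ with $q\le j\le h-2$. Divide them into $q^3$ *windows* of $q$ consecutive scales. Let $X_j(u)$ be the part of $\mathcal P_{T'}(2^j)$ containing $u$.

For every $\ell\ge1$, the powers of two below $\ell$ sum to less than $2\ell$. Also, a separated pair appears in the boundaries of exactly two parts. By (1),
$$\mathrm{cost}(T')\ge\frac14\sum_j2^j\sum_{X\in\mathcal P_{T'}(2^j)}\partial X=\frac14\sum_j\sum_{u\in V}\frac{2^j\,\partial X_j(u)}{|X_j(u)|}. \tag{6}$$

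Choose an absolute constant $\eta\in(0,1/18)$ with $(e/(9\eta))^{36\eta}\le2^{1/6}$. This is possible because the left side tends to 1 as $\eta\to0$. Set $k=\lceil2\log q\rceil$ and $\kappa=\eta k$. Call $(u,j)$ *cheap* if its term in the last sum of (6) is less than $\kappa$.

**Lemma 17.** *There is a set $Z\subset\mathbb R$, depending only on $q$, with $|Z|\le9\sqrt q$ and the following property. If $(u,j)$ is cheap, then $X_j(u)$ is $\epsilon$-fair, and its red and blue counts $a,b$ satisfy*
$$\log_3(a/b)\equiv j\theta+z+O(1/q)\pmod1\qquad\text{for some }z\in Z.$$

*Proof.* Let $X=X_j(u)$. Cheapness and $|X|\le2^j$ give $\partial X<\kappa$. Lemma 16 gives $\partial X\ge1/18$, so cheapness also gives $|X|>2^j/(18\kappa)$.

Since $j\ge q$ and $\kappa=O(\log q)$, the cluster $X$ is not a singleton. It is therefore $\epsilon$-fair, and for large $q$,
$$a,b\ge\frac{(1-\epsilon)2^j}{36\kappa}\ge\frac{3\cdot2^j}q.$$

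Let $j'=\lceil j\theta\rceil$, so that $2^j\le3^{j'}<3\cdot2^j$. Both $a/2^j$ and $b/3^{j'}$ lie in $[1/q,1)$. Let $\alpha$ and $\alpha'$ be their truncations to $k$ digits, in base 2 and base 3 respectively. Each truncation has absolute error at most $q^{-2}$, and hence relative error at most $1/q$. Thus
$$\log_3(a/b)=j\theta-j'+\log_3(\alpha/\alpha')+O(1/q).$$

For large $q$ we have $k\le j'\le j$, so these digit strings are substrings of the expansions of $a$ and $b$. By Lemma 16, each has at most $18\kappa$ changes. In either base, the number of such strings of length $k$ is at most
$$3\sum_{i\le18\kappa}\binom ki2^i\le3\left(\frac{2ek}{18\kappa}\right)^{18\kappa}=3\left(\frac e{9\eta}\right)^{18\eta k}\le3\cdot2^{k/12}\le3q^{1/4}.$$
Let $Z$ consist of the values $\log_3(\alpha/\alpha')$ over all pairs of nonzero strings of this kind. ∎

### D.3 Most scales are not cheap

Let $r_j(u)$ be the fraction of red points in $X_j(u)$. Let $j^*$ be the largest scale in the window of $j$. Say that $(u,j)$ *drifts* if $|r_j(u)-r_{j^*}(u)|>1/q$.

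*Pairs that drift.* Let $u$ be uniformly random. The partitions become finer as $j$ decreases, so $r_j(u)$ is a martingale in decreasing $j$, with values in $[0,1]$. For a window $W$ with smallest scale $j_0$ and largest scale $j^*$, put $v_W=\mathbb E\,r_{j_0}^2-\mathbb E\,r_{j^*}^2$.

Orthogonality of martingale increments gives $\mathbb E(r_j-r_{j^*})^2\le v_W$ for all $j\in W$, and also $\sum_Wv_W\le1$. By Markov's inequality, the expected number of scales that drift is at most $\sum_Wq\cdot q^2v_W\le q^3$. So at most $nq^3$ pairs drift.

*Cheap pairs that do not drift.* Fix $u$ and a window, and let $(u,j)$ be such a pair. The cluster $X_j(u)$ and its superset $X_{j^*}(u)$ are both $\epsilon$-fair. Their red fractions thus lie in $[(1-\epsilon)/2,(1+\epsilon)/2]$. On this interval the function $\varphi(r)=\log_3\frac r{1-r}$ is Lipschitz, with a constant depending only on $\epsilon$. By Lemma 17,
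$$j\theta\equiv\varphi(r_{j^*}(u))-z+O_\epsilon(1/q)\pmod1\qquad\text{for some }z\in Z.$$

So $j\theta$ lies in one of at most $9\sqrt q$ arcs of length $O_\epsilon(1/q)$, and these arcs depend only on $u$ and the window. By (4), this holds for $O_\epsilon(\sqrt q)$ scales of the window. Summing over points and windows gives $O_\epsilon(nq^{7/2})$ pairs.

For large $q$, at least half of the $nq^4$ pairs $(u,j)$ are therefore not cheap. By (5) and (6),
$$\mathrm{cost}(T')\ge\frac{\kappa\,nq^4}8\ge\frac{\eta\log q}4\,\mathrm{OPT}.$$
Finally, $\log n\le q^5$ for large $q$, so $\log q\ge\frac15\log\log n$. The theorem follows with $\delta=\eta/20$. ∎
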